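# Compatible metrics beyond simple spectrum: sharp forms of Mokhov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokhov proved that two metrics whose affinor has simple spectrum are compatible if and only if its Nijenhuis torsion vanishes. We determine exactly how far this criterion extends. It holds for a Jordan type if and only if there is one Jordan block per eigenvalue, and for every other type it fails even for flat metrics. We also find all individual operators for which it holds, and describe compatible Riemannian pairs with multiple eigenvalues. Finally, we answer Mokhov's question whether linearity of the curvature implies linearity of the connection. The answer is yes in definite signature and in dimension two, and no in every other signature. Five flat Riemannian members force a pencil to be a flat pencil, and four do not.

## 1. Introduction

Let $g=\langle\cdot,\cdot\rangle$ and $\bar g$ be smooth pseudo-Riemannian metrics in dimension $n\ge2$, with inverses $g^*$ and $\bar g^*$. The affinor $L^i_j=\bar g^{is}g_{sj}$ is invertible and $g$-self-adjoint, and we also write the pair as $(g,L)$. The Nijenhuis torsion of $L$ is
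$$N(X,Y)=[LX,LY]-L[LX,Y]-L[X,LY]+L^2[X,Y].$$

The *pencil* consists of the metrics with inverses $\alpha g^*+\beta\bar g^*$, for constant $\alpha,\beta$, wherever these are nondegenerate. Raising an index with the metric concerned, consider two conditions:

- **(Γ)** The Christoffel symbols $\Gamma^{ij}_k$ depend linearly on $(\alpha,\beta)$.
- **(R)** The curvature tensor $R^{ij}_{kl}$ depends linearly on $(\alpha,\beta)$.

Following Mokhov [M1], the pair is *almost compatible* if (Γ) holds, and *compatible* if both conditions hold. Compatible flat metrics form a *flat pencil*. This is equivalent to compatibility of their Dubrovin–Novikov Poisson brackets [D].

The *Jordan type* of an operator records the sizes of its Jordan blocks, grouped by eigenvalue, and which eigenvalues are real. An operator is *gl-regular* if each complex eigenvalue has exactly one Jordan block. Equivalently, it has a cyclic vector.

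### Previously known results

The main theorem of [M1] has two parts:

1. (Γ) is equivalent to $N=0$.
2. If $L$ has $n$ distinct eigenvalues, then $N=0$ implies compatibility.

This corrected a criterion proposed by Ferapontov [F1] for flat metrics. Mokhov gave a diagonal normal form in the case of distinct eigenvalues, and counterexamples with scalar $L$. He left the general case of coinciding eigenvalues open, and he asked whether (R) implies (Γ). See [M2] for a survey of the subject.

For arbitrary spectrum, compatibility is equivalent to $N=0$ together with a further differential equation. This is due to Dubrovin [D] and Ferapontov [F2] for flat metrics, and to David and Strachan [DS] in general (Proposition 2 below). To my knowledge, simple spectrum has remained the best spectral hypothesis known to make the further equation redundant. It is the hypothesis used in [DS, Appendix] and [BKM2, Fact 3]. I know of no earlier answer to Mokhov's question.

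### New results

**Theorem A (the exact range of the Nijenhuis criterion).**

1. If $L$ is gl-regular on a dense set, then the pair is compatible if and only if $N=0$.
2. Let $L_0$ be any invertible self-adjoint operator on a pseudo-Euclidean space $(V,g_0)$ that is not gl-regular. Then near some $x_0\in V$ there is a pair of **flat** metrics with $g=g_0$ and $L(x_0)=L_0$, such that $L$ has constant Jordan type and $N=0$, but the pair is not compatible on any open set.

Thus both Mokhov's criterion for metrics and Ferapontov's criterion for Poisson brackets hold for a Jordan type exactly when that type is gl-regular. Part 1 allows Jordan blocks of any size and collisions of eigenvalues. It follows quickly from the David–Strachan criterion. Part 2 uses an inversion over the algebra $\mathbb R[L_0]$.

For an individual operator there is exactly one further possibility.

**Theorem B.** Let $(g,L)$ be a pair with $N=0$. The following are equivalent.

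1. The pair $(g',L)$ is compatible for every locally defined metric $g'$ for which $L$ is self-adjoint.
2. Near each point of an open dense set, either $L$ is gl-regular, or $L=c\,\mathrm{Id}+\xi\otimes du$ for a constant $c$, a vector field $\xi$ (possibly zero) and a function $u$.

The next theorem extends Mokhov's normal form to multiple eigenvalues. Its hypothesis holds on an open dense set whenever $g$ is Riemannian.

**Theorem C.** Suppose $L$ is diagonalisable over $\mathbb R$, with distinct eigenvalues $\mu_1,\dots,\mu_r$ of constant multiplicities $n_1,\dots,n_r$. The pair is compatible if and only if locally there are coordinates $x=(x_1,\dots,x_r)$, with $x_a\in\mathbb R^{n_a}$, in which
$$g=\bigoplus_a g_a(x),\qquad L=\bigoplus_a\mu_a(x_a)\,\mathrm{Id},$$
and the following hold for each $a$:

- (i) If $n_a\ge3$, then $d\mu_a=0$. If $n_a=2$, then $g^*(d\mu_a,d\mu_a)=0$.
- (ii) The matrices $g_a^{-1}\partial_jg_a$ commute pairwise, where $j$ runs over the coordinates outside the block $x_a$.

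For Riemannian $g$, condition (i) says that multiple eigenvalues are locally constant.

The last two theorems answer Mokhov's question. A subspace is *isotropic* if $g$ vanishes identically on it.

**Theorem D.** Condition (R) implies (Γ) for all pairs with $g$ of a given signature if and only if that signature is definite or $n=2$. More precisely:

1. If (R) holds, then $N=0$ at every point where $L$ has no nonzero invariant isotropic subspace. This includes all points where $g$ is definite or $L$ has simple spectrum.
2. If $n=2$, then (R) implies $N=0$.
3. Let $L_0$ be invertible and self-adjoint on $(V,g_0)$, with a nonzero invariant isotropic subspace and at least two distinct complex eigenvalues. Then there is a pair on $V$ with $g=g_0$ and $L(0)=L_0$ such that every member of the pencil is flat, but $N(0)\neq0$.

In particular, under Mokhov's own hypothesis of simple spectrum, (Γ) and (R) are equivalent.

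**Theorem E (five metrics suffice).** Suppose five members of a pencil, with pairwise non-proportional coefficients $(\alpha_a,\beta_a)$, are positive definite. Suppose their tensors $R^{ij}_{kl}$ equal $\alpha_aP+\beta_aQ$ for some tensor fields $P,Q$. Then the pair is compatible.

In particular, a pencil with five such flat members is a flat pencil. For every $n\ge2$, this is false with four in place of five.

## 2. Connection and curvature along a pencil

Let $\nabla$ and $R$ be the Levi-Civita connection and curvature of $g$. A star on an operator denotes its $g$-adjoint. Put
$$A=A_t=L+t\,\mathrm{Id},\qquad h_t=\langle A^{-1}\cdot,\cdot\rangle ,$$
so that $h_t^*=\bar g^*+tg^*$. Let $\nabla^t$ and $R^t$ be the connection and curvature of $h_t$. By homogeneity, it suffices to test (Γ) and (R) on these metrics.

The operator $T_X=\nabla_XL$ is self-adjoint, and for every $t$
$$N(X,Y)=T_{AX}Y-T_{AY}X-A(T_XY-T_YX).\tag{1}$$
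Define a symmetric vector-valued form $S$ by
$$2\langle S(X,Y),Z\rangle=\langle T_XY,Z\rangle+\langle T_YX,Z\rangle-\langle T_ZX,Y\rangle .\tag{2}$$
Define operators $S_X$, $S^Z$ and $\nu_X$ by
$$S_XY=S(X,Y),\qquad \langle S^ZX,Y\rangle=\langle S(X,Y),Z\rangle,\qquad \langle \nu_XY,Z\rangle=\langle N(Y,Z),X\rangle .$$
Then $S^Z$ is self-adjoint, $\nu_X$ is skew-adjoint, $S_X^*Z=S^ZX$, and $S_X+S_X^*=T_X$.

For a symmetric form $b$ in local coordinates, write
$$\gamma_b(X,Y,Z)=\tfrac12\big((\partial_Xb)(Y,Z)+(\partial_Yb)(X,Z)-(\partial_Zb)(X,Y)\big).$$
Expanding the covariant derivatives in (2) gives
$$\langle S^ZX,Y\rangle=\gamma_{gL}(X,Y,Z)-\gamma_g(X,Y,LZ),\qquad gL:=\langle L\cdot,\cdot\rangle .\tag{3}$$

**Lemma 1.** Put $B_X=S_X+\frac12\nu_{A^{-1}X}$. Then $\nabla^t_X=\nabla_X-B_XA^{-1}$, and
$$B_{AX}^*Z=AS^ZX+\tfrac12N(X,Z),\tag{4}$$
$$R^t(X,Y)A=R(X,Y)A-(d^\nabla B)(X,Y)+B_YA^{-1}B_X^*-B_XA^{-1}B_Y^* .\tag{5}$$
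Here $(d^\nabla B)(X,Y)=\nabla_X(B_Y)-\nabla_Y(B_X)-B_{[X,Y]}$.

*Proof.* Write $\nabla^t=\nabla+C$. Since $(\nabla_Xh_t)(AY,AZ)=-\langle T_XY,Z\rangle$, the Koszul formula gives
$$-2\langle C_{AX}AY,Z\rangle=\langle T_{AX}Y,Z\rangle+\langle T_{AY}X,Z\rangle-\langle T_{AZ}X,Y\rangle .$$
By (1) and (2), the right side equals $2\langle S(AX,Y),Z\rangle+\langle N(Y,Z),X\rangle$. Hence $C_XA=-B_X$.

The displayed expression is symmetric in $X,Y$. Therefore
$$\langle B_{AX}Y,Z\rangle=\langle B_{AY}X,Z\rangle=\langle S(AY,X),Z\rangle+\tfrac12\langle N(X,Z),Y\rangle,$$
which is (4).

Finally, $R^t(X,Y)=R(X,Y)+(d^\nabla C)(X,Y)+[C_X,C_Y]$. Substitute $C_X=-B_XA^{-1}$ and
$$\nabla_X(A^{-1})=-A^{-1}T_XA^{-1}=-A^{-1}(B_X+B_X^*)A^{-1}.$$
The products of two unstarred $B$'s cancel, leaving (5). ∎

Up to the sign convention, $R^{ij}_{kl}(h_t)$ is the tensor $R^t(\cdot,\cdot)A$ with an index raised by $g$. So (R) says that $R^tA-RA$ is independent of $t$. By (5), this difference tends to $-d^\nabla S$ as $t\to\infty$. Therefore
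$$\text{(R)}\iff E_t:=R^tA-RA+d^\nabla S=0\quad\text{whenever }A_t\text{ is invertible}.\tag{6}$$

The next statement is the criterion of [DS] in our notation.

**Proposition 2.** Suppose $N=0$. Then every $S^Z$ commutes with $L$, and
$$\langle E_t(X,Y)Z,W\rangle=\langle A^{-1}[S^W,S^Z]X,Y\rangle .\tag{7}$$
The pair is compatible if and only if the operators $S^Z$ commute pairwise at each point.

*Proof.* Here $B=S$, so (4) reads $S^ZAX=AS^ZX$. By (5), the left side of (7) is
$$\langle A^{-1}S^ZX,S^WY\rangle-\langle A^{-1}S^ZY,S^WX\rangle,$$
which equals the right side. Now use (6). ∎

The next identity holds without assuming $N=0$. It is a pencil version of the O'Neill-type term in the cometric curvature formula of Micheli, Michor and Mumford [MMM].

**Proposition 3.** For tangent vectors $X,Y$ at a point, there is a polynomial $p$ of degree at most three such that
$$\langle R^t(AX,AY)AY,X\rangle=p(t)-\tfrac34\langle A^{-1}N(X,Y),N(X,Y)\rangle .\tag{8}$$

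*Proof.* Extend $X,Y$ to vector fields independent of $t$, and put $v=N(X,Y)$. Write $\equiv$ for equality modulo polynomials in $t$. We evaluate the four terms of (5).

The first term contributes a polynomial. For the second, note that $B_{AX}=S_{AX}+\frac12\nu_X$ is polynomial in $t$, and that
$$[AX,AY]=v+A\big([AX,Y]+[X,AY]-A[X,Y]\big).$$
Hence
$$-\langle (d^\nabla B)(AX,AY)Y,X\rangle\equiv\tfrac12\langle\nu_{A^{-1}v}Y,X\rangle=-\tfrac12\langle A^{-1}v,v\rangle .$$
For the last two terms, (4) gives
$$\langle A^{-1}B_{AX}^*Y,B_{AY}^*X\rangle\equiv-\tfrac14\langle A^{-1}v,v\rangle,\qquad \langle A^{-1}B_{AY}^*Y,B_{AX}^*X\rangle\equiv0 .$$
This proves (8) for some polynomial $p$. By (5), $R^tA=O(t)$ as $t\to\infty$, so $\deg p\le3$. ∎

## 3. Proof of Theorem A

**Part 1.** Compatibility implies $N=0$ by [M1]. Conversely, let $N=0$. An operator commuting with a gl-regular operator is a polynomial in it. So the $S^Z$ commute pairwise on a dense set, and by continuity everywhere. Proposition 2 applies.

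This also describes all compatible pairs near a gl-regular point. Take any gl-regular $L$ with $N=0$, and a cyclic vector field $\xi$. The metrics making $L$ self-adjoint are exactly those given by
$$g(L^i\xi,L^j\xi)=\omega(L^{i+j}\xi),\qquad 0\le i,j<n,$$
where $\omega$ is any 1-form for which this matrix is nondegenerate.

**Part 2.** Write $g_0=\langle\cdot,\cdot\rangle$. Let $\mathcal A=\mathbb R[L_0]$. It is a commutative algebra of self-adjoint operators, with basis $1,L_0,\dots,L_0^{d-1}$ for some $d$.

*Step 1: an $\mathcal A$-valued scalar product.* Let $\tau:\mathcal A\to\mathbb R$ be the coefficient of $L_0^{d-1}$. The pairing $\tau(ab)$ is nondegenerate, since its matrix is anti-triangular with ones on the antidiagonal. Define $G:V\times V\to\mathcal A$ by
$$\tau\big(a\,G(X,Y)\big)=\langle aX,Y\rangle\qquad\text{for all }a\in\mathcal A .$$
Then $G$ is symmetric and $\mathcal A$-bilinear. Put $q(x)=G(x,x)$.

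We claim that $q(x_0)$ is invertible for some $x_0$. The algebra $\mathcal A$ has finitely many maximal ideals, and $V$ is not a finite union of proper algebraic subsets. So if the claim fails, one maximal ideal $\mathfrak m$ contains all values of $q$, and by polarisation all values of $G$. The ideal $\mathfrak m$ is generated by an irreducible factor of the minimal polynomial, so it is annihilated by some nonzero $a\in\mathcal A$. Then $\langle aX,Y\rangle=0$ for all $X,Y$, a contradiction.

*Step 2: the pair.* Near $x_0$, set
$$g=g_0,\qquad L(x)=c\,q(x)^2,\qquad c=L_0\,q(x_0)^{-2}\in\mathcal A .$$
Then $L(x_0)=L_0$. Generating $\mathcal A$ is an open condition, so for $x$ near $x_0$ the operators $L(x)$ and $L_0$ are real polynomials in each other. They therefore have the same Jordan type.

*Step 3: flatness.* The inversion $\Phi(x)=q(x)^{-1}x$ has differential
$$d\Phi(X)=q^{-1}X-2q^{-2}G(x,X)x .$$
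Expanding gives $G(d\Phi X,d\Phi Y)=q^{-2}G(X,Y)$. So the nondegenerate metric $\bar g=\langle L^{-1}\cdot,\cdot\rangle$ is the pullback under $\Phi$ of the constant metric $\langle c^{-1}\cdot,\cdot\rangle$. Hence it is flat.

*Step 4: the torsion.* We have $T_X=G(w,X)\in\mathcal A$, where $w=4cq(x)x$. Thus $T_{LX}=LT_X$, and (1) gives $N=0$.

*Step 5: incompatibility.* By (2),
$$2S^ZX=G(w,X)Z+G(Z,X)w-G(w,Z)X .$$
These operators are $\mathcal A$-linear. The element $r=G(w,w)=16c^2q^3$ is invertible, so
$$V=\mathcal Aw\oplus\{Z:G(w,Z)=0\}.$$
Since $L_0$ has no cyclic vector, the second summand contains some $Z\ne0$. Then
$$2S^ww=rw,\qquad 2S^wZ=-rZ,\qquad 2S^Zw=rZ,$$
and so
$$[S^Z,S^w]w=\tfrac12r^2Z\ne0 .\tag{9}$$
This holds at every point near $x_0$. Proposition 2 completes the proof. ∎

## 4. Proof of Theorem B

We first treat scalar operators and their rank-one perturbations. If $L=\mu\,\mathrm{Id}$ and $w=\operatorname{grad}\mu$, then (2) gives $2S^Z=P^Z$, where
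$$P^ZX=\langle w,X\rangle Z+\langle Z,X\rangle w-\langle w,Z\rangle X .\tag{10}$$

**Lemma 4.** Let $w\neq0$ lie in a pseudo-Euclidean space of dimension $m\ge2$. The operators $P^Z$ commute pairwise if and only if $m=2$ and $w$ is null. In that case they are all multiples of $\langle w,\cdot\rangle w$.

*Proof.* If $w$ is not null, the computation (9) with $\mathcal A=\mathbb R$ shows that they do not commute.

If $w$ is null, choose a null $v$ with $\langle v,w\rangle=1$. Then $P^v$ is zero on $\operatorname{span}(v,w)$ and is $-\mathrm{Id}$ on its orthogonal complement. For $m=2$, this leaves only multiples of $P^w=2\langle w,\cdot\rangle w$. For $m\ge3$, take a nonzero $Z\perp v,w$. Then $P^Zv=Z$, so $P^Z$ does not preserve $\ker P^v$. ∎

Next let $L=\mu\,\mathrm{Id}+K$, with $K$ of rank one. Locally $K=\varepsilon\,k\otimes\theta$, where $\varepsilon=\pm1$ and $\theta=\langle k,\cdot\rangle$. Put $H=\ker\theta$ and $w=\operatorname{grad}\mu$. Then
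$$\langle T_XY,Z\rangle=\langle w,X\rangle\langle Y,Z\rangle+\varepsilon\big((\nabla_X\theta)(Y)\,\theta(Z)+\theta(Y)\,(\nabla_X\theta)(Z)\big).$$
Substituting in (2) gives
$$2S^ZX=P^ZX+\varepsilon\,d\theta(X,Z)\,k\qquad\text{for }X,Z\in H.\tag{11}$$

**2 implies 1.** Form $S$ using $g'$. It suffices to check that the $S^Z$ commute on a dense set. Gl-regular points are covered by Theorem A. On open sets where $L=c\,\mathrm{Id}$, we have $S=0$.

Where $K=\xi\otimes du\ne0$, we have $w=0$ and $d\theta|_H=0$. For $Z\in H$, formula (11) shows that the self-adjoint operator $S^Z$ vanishes on $H$. So it is a multiple of $K$, and it commutes with every $S^W$. Since $H$ has codimension one, all the commutators vanish.

**1 implies 2.** Let $\mathcal C$ be the space of $g$-self-adjoint operators commuting with $L$. We work on an open dense set where the Jordan type of $L$ and $\dim\mathcal C$ are locally constant. There $\mathcal C$ is a vector bundle and the eigenvalues are smooth. Fix a point $p$ of this set at which $L$ is not gl-regular.

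*Step 1: varying the metric.* Take sections $C_i$ of $\mathcal C$ and functions $f_i$ vanishing at $p$. Then
$$g'=\Big\langle\Big(\mathrm{Id}+2\sum f_iC_i\Big)\cdot,\cdot\Big\rangle$$
is a metric near $p$ for which $L$ is self-adjoint. By (3), passing from $g$ to $g'$ adds $\sum\sigma^Z_{df_i,C_i}$ to $S^Z$ at $p$, where
$$\sigma^Z_{\alpha,C}=\big(\alpha(LZ)\,\mathrm{Id}-\alpha(Z)L\big)C .$$
So for every finite sum $\sigma$ of such terms and every real $s$, the operators $S^Z+s\sigma^Z$ commute pairwise. Comparing powers of $s$ gives
$$[\sigma^Z,\sigma^W]=0,\qquad [S^Z,\sigma^W]=[S^W,\sigma^Z].\tag{12}$$
These are polynomial identities in the covectors, operators and vectors involved, so they persist after complexification.

*Step 2: a rank bound.* The complexified tangent space is an orthogonal direct sum of Jordan blocks of $L$. This is the classical normal form of a complex symmetric matrix [G, Ch. XI].

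Choose two blocks with the same eigenvalue $\mu$, and let $v_1,v_2$ be eigenvectors in them. Let $D$ be the orthogonal projection onto the first block, and put
$$C=\langle v_1,\cdot\rangle v_2+\langle v_2,\cdot\rangle v_1,\qquad K=L-\mu\,\mathrm{Id}.$$
Then $C,D\in\mathcal C\otimes\mathbb C$ and $KC=CK=0$. Also
$$[C,D]=\langle v_1,\cdot\rangle v_2-\langle v_2,\cdot\rangle v_1\neq0.$$
For $\sigma=\sigma_{\alpha,C}+\sigma_{\beta,D}$, the first identity in (12) becomes
$$\big(\alpha(KZ)\beta(KW)-\alpha(KW)\beta(KZ)\big)[C,D]=0 .$$
As $\alpha,\beta,Z,W$ are arbitrary, $\operatorname{rank}K\le1$.

The eigenvalue $\mu$ is real, since otherwise $K$ would be injective on the $\bar\mu$-eigenspace, which has dimension at least two. So near $p$ we have $L=\mu\,\mathrm{Id}+K$, with $K$ of constant rank zero or one.

*Step 3: rank zero.* Here $L$ is self-adjoint for every metric. If $d\mu\ne0$ at some point, choose $g'$ for which $d\mu$ is not null there. Lemma 4 gives a contradiction. So $\mu$ is locally constant.

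*Step 4: rank one.* Now $H=\ker K$ is the $\mu$-eigenspace, so $\dim H\ge2$. Every $C\in\mathcal C$ preserves the line $\operatorname{im}K$, so $KC\in\mathbb RK$. Hence
$$\sigma^Z_{\alpha,C}\in\alpha(KZ)\,C+\mathbb RK .$$
Take $Z\in H$, and choose $\alpha,W$ with $\alpha(KW)=1$. Since $K$ commutes with $S^Z$ and $S^W$, the second identity in (12) gives $[S^Z,C]=0$ for all $C\in\mathcal C$.

Apply this to $C=\langle v,\cdot\rangle v$ with $v\in H$. It shows that every nonzero vector of $H$ is an eigenvector of $S^Z$. Thus $2S^Z|_H=a(Z)\,\mathrm{Id}$ for a linear form $a$ on $H$. Setting $X=Z$ in (11) gives
$$\langle Z,Z\rangle\,w=a(Z)\,Z\qquad\text{for all }Z\in H .$$
The radical of $g|_H$ has dimension at most one, so $H$ contains two independent non-null vectors. Therefore $w=0$, and then $a=0$. Now (11) gives $d\theta|_H=0$.

The same argument applies at all points near $p$. So $\mu$ is constant, and by the Frobenius theorem $\theta$ is proportional to some $du$. ∎

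## 5. Proof of Theorem C

We use the splitting theorem [BKM1]. It says that if $N=0$ and the characteristic polynomial at a point is a product of two coprime real factors, then in suitable local coordinates $L=L_1(x)\oplus L_2(y)$, with blocks corresponding to those factors.

Applied repeatedly, it gives the stated form of $L$. Conversely, that form has $N=0$. The metric is block diagonal because distinct eigenspaces are orthogonal.

By Proposition 2, each $S^Z$ preserves each eigenspace $V_a$, so commutativity can be checked on each $V_a$ separately. Put $H_j=g_a^{-1}\partial_jg_a$. Formula (3) gives
$$2S^{\partial_j}|_{V_a}=(\mu_b-\mu_a)H_j\quad(\partial_j\in V_b,\ b\neq a),\qquad\quad 2S^Z|_{V_a}=P^Z\quad(Z\in V_a).$$
Here $P^Z$ is the operator (10) on $V_a$, with $w=\operatorname{grad}\mu_a\in V_a$.

The operators of the first kind commute exactly when (ii) holds. By Lemma 4, those of the second kind commute exactly when (i) holds.

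It remains to show that (i) makes the mixed commutators vanish. The only nontrivial case is $n_a=2$ and $w\ne0$. Differentiate $g_a^{-1}(d\mu_a,d\mu_a)=0$ along a coordinate outside $x_a$. Since $\mu_a$ depends only on $x_a$, this gives $\langle H_jw,w\rangle=0$. In the plane $V_a$ we have $w^\perp=\mathbb Rw$, so $w$ is an eigenvector of the self-adjoint operator $H_j$. Hence $H_j$ commutes with $\langle w,\cdot\rangle w$, and so with every $P^Z$. ∎

## 6. Proof of Theorem D

**Part 1.** Put $v=N(X,Y)$. Under (R), the left side of (8) is polynomial in $t$, and hence so is $\langle A_t^{-1}v,v\rangle$. This function tends to zero at infinity, so it vanishes identically. Expanding in $1/t$ gives
$$\langle L^kv,v\rangle=0\qquad\text{for all }k\ge0 .$$
Thus the vectors $L^kv$ span an invariant isotropic subspace. If there is no nonzero such subspace, then $v=0$.

If $L$ has simple spectrum, its complex eigenvectors form an orthogonal basis, so none is null. The complexification of a nonzero invariant subspace contains an eigenvector, so that subspace is not isotropic.

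**Part 2.** Let $n=2$. Suppose (R) holds and $N\neq0$ on an open set. By the proof of Part 1, the image of $N$ is then a null invariant line field. Choose null coordinates in which this line field is spanned by $\partial_v$. By self-adjointness,
$$g=2\phi\,du\,dv,\qquad L\partial_v=\mu\partial_v,\qquad L\partial_u=\mu\partial_u+\psi\partial_v .$$
Direct computation gives $N(\partial_u,\partial_v)=2\psi\mu_v\partial_v$. With $s=\mu+t$, we have
$$h_t=2F\,du\,dv+J\,du^2,\qquad F=\phi/s,\qquad J=-\phi\psi/s^2 .$$
At a fixed point, the Gauss curvature of $h_t$ is the Laurent polynomial in $s$
$$-\frac1F\,\partial_v\!\left(\frac{F_u-\frac12J_v}{F}\right)=-\frac{2\psi\mu_v^2}{\phi}\,s^{-2}+O(s^{-1})\qquad(s\to0).$$
Condition (R) makes it affine in $t$. So $\psi\mu_v=0$, contradicting $N\ne0$.

**Part 3.** Let $U$ be a minimal nonzero invariant isotropic subspace. We take $g=g_0$ and $L(x)=L_0+K(x)$. Here $K(x)$ will be self-adjoint and linear in $x$, with image in $U$ and $K(x)U=0$.

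Put $M=(L_0+t)^{-1}$. Then $KMK=0$, so $L(x)$ has the same characteristic polynomial as $L_0$, and
$$A_t^{-1}=M-MK(x)M .$$
Thus $h_t$ has coefficients affine in $x$. Write $\gamma_{XY}=\gamma_{h_t}(X,Y,\cdot)$. Since the second derivatives of $h_t$ vanish, its covariant curvature tensor is, up to sign,
$$h_t^*(\gamma_{XZ},\gamma_{YW})-h_t^*(\gamma_{XW},\gamma_{YZ}).\tag{13}$$
By minimality of $U$ there are two cases.

*Case 1: $U=\mathbb Rz$ with $L_0z=\mu z$.* Choose a real $y\ne0$ in the sum of the generalised eigenspaces of the other eigenvalues. Put
$$\theta=\langle z,\cdot\rangle,\qquad \ell=\langle y,\cdot\rangle,\qquad K(x)=\ell(x)\,z\otimes\theta .$$
Then
$$\gamma_{XY}=-\tfrac12(\mu+t)^{-2}\Big(\big(\ell(X)\theta(Y)+\ell(Y)\theta(X)\big)\theta-\theta(X)\theta(Y)\,\ell\Big).$$
Since $\langle z,z\rangle=\langle y,z\rangle=0$, we have $h_t^*(\theta,\theta)=h_t^*(\theta,\ell)=0$. The two terms of (13) are therefore the same multiple of $\theta(X)\theta(Y)\theta(Z)\theta(W)$, so $h_t$ is flat. On the other hand, (1) gives
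$$N(0)=\big(\langle(L_0-\mu)y,\cdot\rangle\wedge\theta\big)\otimes z\ne0 .$$

*Case 2: $U\otimes\mathbb C=\operatorname{span}(z,\bar z)$ with $L_0z=\mu z$ and $\mu\notin\mathbb R$.* Extend $g_0$ complex-bilinearly, and put
$$\theta=\langle z,\cdot\rangle,\qquad K(x)=\bar\theta(x)\,z\otimes\theta+\theta(x)\,\bar z\otimes\bar\theta .$$
All the $\gamma_{XY}$ lie in $\operatorname{span}(\theta,\bar\theta)$, on which $h_t^*$ vanishes. So (13) is zero. By (1),
$$N(0)=(\bar\mu-\mu)(\bar\theta\wedge\theta)\otimes(z+\bar z)\neq0 .$$

This proves Part 3. It applies in every indefinite signature with $n\ge3$: take $L_0=\mathrm{Id}$ on a Lorentzian plane and $L_0=2\,\mathrm{Id}$ on its orthogonal complement. Together with Parts 1 and 2, this proves the first assertion of the theorem. ∎

**Example.** In coordinates $(u,v,x)$, take
$$g^*=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad \bar g^*=\begin{pmatrix}0&1&0\\1&x&0\\0&0&2\end{pmatrix}.$$
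Every metric
$$h_t=\frac{2\,du\,dv}{1+t}+\frac{dx^2}{2+t}-\frac{x\,du^2}{(1+t)^2}$$
is a pp-wave with linear profile, and so is flat. Yet $N(\partial_x,\partial_u)=\partial_v$. The two Dubrovin–Novikov brackets are therefore not compatible.

## 7. Proof of Theorem E

**Five members suffice.** Compatibility does not depend on the choice of generators of the pencil. Choose as $g^*$ a positive combination of the inverses of two of the five members, with coefficients proportional to none of the five. Then $g$ is Riemannian.

Up to nonzero constant factors, the five members are $h_{t_1},\dots,h_{t_5}$ with distinct $t_a$. Each $A_{t_a}$ is positive or negative definite. By hypothesis, $R^tA_t$ agrees at $t_1,\dots,t_5$ with an affine function of $t$.

Put $v=N(X,Y)$. By (8), the function $\langle A_t^{-1}v,v\rangle$ agrees at these five values with a polynomial of degree at most three. So its fourth divided difference vanishes. By the resolvent identity, this says
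$$\langle A_{t_1}^{-1}A_{t_2}^{-1}\cdots A_{t_5}^{-1}v,v\rangle=0 .$$
A product of commuting definite self-adjoint operators is definite. Hence $v=0$, and so $N=0$.

The tensor $E_t$ also agrees with an affine function of $t$ at $t_1,t_2,t_3$. Taking the second divided difference of (7) gives
$$A_{t_1}^{-1}A_{t_2}^{-1}A_{t_3}^{-1}[S^W,S^Z]=0 .$$
By Proposition 2, the pair is compatible.

**Four members do not suffice.** On the $(x,y)$-plane, take
$$g^*=\begin{pmatrix}1&0\\0&e\end{pmatrix},\qquad \bar g^*=\begin{pmatrix}a&b\\b&c\end{pmatrix},$$
where $a,b,c,e$ are functions of $x$ with values $2,1,2,1$ at $x=0$. For $t>0$ and small $x$, the metric $h_t$ is Riemannian and equals
$$h_t=\frac{dx^2}{t+a}+\rho_t^2\Big(dy-\frac{b\,dx}{t+a}\Big)^2,\qquad \rho_t^{-2}=c+te-\frac{b^2}{t+a}.$$
This has the form $ds^2+\rho_t(s)^2d\tilde y^2$. It is flat exactly when $d\rho_t/ds=\sqrt{t+a}\,\rho_t'$ is constant. We therefore impose
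$$\sqrt{t+a}\;\rho_t'=\kappa_t,\qquad t=1,2,3,4,\tag{14}$$
with constants $\kappa_t$.

These four equations are linear in $(a',b',c',e')$. Their matrix is invertible when $b\ne0$. Indeed,
$$(t+a)^2(\rho_t^{-2})'=(c'+te')(t+a)^2-2bb'(t+a)+b^2a'$$
is a polynomial of degree at most three in $t$. If it vanishes at four values, it is zero, which forces $a'=b'=c'=e'=0$.

So (14) is a regular system of ordinary differential equations, and it has a local solution for any $\kappa_1,\dots,\kappa_4$. Choose these constants so that $(a',b',c',e')=(1,0,0,0)$ at $x=0$. Then $h_1,\dots,h_4$ are flat Riemannian metrics. However,
$$L\partial_x=a\partial_x+b\partial_y,\qquad L\partial_y=(b\partial_x+c\partial_y)/e,$$
which gives $N(\partial_x,\partial_y)=-\partial_x$ at $x=0$. So the pair is not even almost compatible.

For $n>2$, take the product of both metrics with Euclidean $\mathbb R^{n-2}$. ∎
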